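\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\renewcommand{\a}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\cl}{{\cal L}}
\newcommand{\cn}{{\cal N}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large A short proof of the Feigin--Veselov theorem\\[1mm]
on quasiinvariants and \pmb{$m$}-harmonic polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent
A short self-contained proof is given of the theorem of Feigin and Veselov on the
quasiinvariants and $m$-harmonic polynomials of the dihedral groups. The quasiinvariants
are obtained from monomials by repeated integration in the polar angle, and the required
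non-degeneracy comes from the positivity of a Gaussian integral. The same integral gives an
elementary proof of the Etingof--Ginzburg theorem for all Coxeter groups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite reflection group in an $n$-dimensional Euclidean space $V$. Choose a
normal $\a$ to each of its mirrors $\Pi_\a$, denote the set of these normals by $A$ and the
reflections by $s_\a$, and attach to the mirrors nonnegative integers $m_\a$ in a
$G$-invariant way. Let $S$ be the ring of complex polynomials on $V$, and let
$\sigma_1,\ldots,\sigma_n$ be homogeneous free generators of the invariants $S^G$, of
degrees $d_1,\ldots,d_n$.

A polynomial $q$ is {\it quasiinvariant} if $q-s_\a q$ is divisible by
$(\a,x)^{2m_\a+1}$ for each $\a\in A$. This is the same as the vanishing on $\Pi_\a$ of the
odd normal derivatives $\p_\a q,\ldots,\p_\a^{2m_\a-1}q$. The quasiinvariants form a graded
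$G$-stable ring $Q_m$. It contains $S^G$ and all polynomial multiples of the antiinvariant
$$
w=\prod_{\a\in A}(\a,x)^{2m_\a+1},\qquad \deg w=\cn=\sum_{\a\in A}(2m_\a+1).
$$
We write $I_m$ for the ideal of $Q_m$ generated by $\sigma_1,\ldots,\sigma_n$.

Chalykh and Veselov \cite{CV,VSC} found that every $q\in Q_m$ determines a quantum integral
$\cl_q$ of the Calogero--Moser operator
$$
\cl=\Delta-\sum_{\a\in A}\frac{2m_\a}{(\a,x)}\p_\a .
$$
For $q$ homogeneous of degree $d$ it is given by Berest's formula \cite{Ber}
\begin{equation}\label{berest}
\cl_q=\frac1{2^d\,d!}\,\ad_\cl^{\,d}(q),
\end{equation}
where $q$ acts by multiplication. We take (\ref{berest}), extended linearly, as the
definition. The space $H_m$ of {\it $m$-harmonic} functions consists of the analytic
solutions, in a fixed chamber, of the system
$$
\cl_{\sigma_1}\psi=\ldots=\cl_{\sigma_n}\psi=0 .
$$
Feigin and Veselov \cite{FV} showed that $H_m\subset Q_m$ and $\dim H_m=|G|$. They
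introduced the map and the form
$$
\pi_m(q)=\cl_q w,\qquad \langle p,q\rangle=(\cl_p\cl_q w)(0),
$$
and made four conjectures, whose numbering we keep.

\medskip
\noindent
{\bf (1)} {\it $\Ker\pi_m=I_m$.}

\noindent
{\bf (2)} {\it $\pi_m$ maps $H_m$ bijectively onto itself.}

\noindent
{\bf (2$^*$)} {\it The restriction of $\langle\,,\rangle$ to $H_m$ is non-degenerate.}

\noindent
{\bf (3)} {\it Every basis of $H_m$ is a free basis of the $S^G$-module $Q_m$.}
\medskip

Their main theorem concerns the dihedral group $I_2(N)$ with a constant multiplicity $m$.
Here $z=x_1+ix_2$, the mirrors are the lines $z^N=\bar z^N$, and $\sigma_1=z\bar z$,
$\sigma_2=z^N+\bar z^N$. On the monomials with $a\not\equiv b\pmod N$ define a linear
operator
\begin{equation}\label{J}
J(z^a\bar z^b)=\frac{z^{a+N}\bar z^b}{a-b+N}-\frac{z^a\bar z^{b+N}}{a-b-N},
\end{equation}
and for $1\le j\le N-1$ put
\begin{equation}\label{basis}
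q_0=1,\qquad q_j=\prod_{k=1}^m(j+kN)\cdot J^m(z^j),\qquad q_N=(z^N-\bar z^N)^{2m+1}.
\end{equation}

\begin{theorem}[\cite{FV}]\label{main}
Let $G=I_2(N)$ and let $m$ be constant. The $2N$ polynomials
$q_0,\ q_1,\bar q_1,\ldots,q_{N-1},\bar q_{N-1},\ q_N$ are quasiinvariant and form a basis
of $H_m$. The statements {\rm (1), (2), (2$^*$), (3)} hold, and the Poincar\'e series of
$Q_m$ is
$$
p(Q_m,t)=\frac{1+2t^{mN+1}+\ldots+2t^{mN+N-1}+t^{(2m+1)N}}{(1-t^2)(1-t^N)}.
$$
\end{theorem}

The proof in \cite{FV} studies $H_m$ through the Baker--Akhiezer function and a holonomic
system, finds $Q_m$ from several families of Vandermonde systems, and evaluates the
constant $\cl_w w$ by a direct calculation. Feigin \cite{F} constructed an $m$-harmonic
free basis for unequal multiplicities. He avoids much of the calculation, but relies on the
general theorems of \cite{EG,FelV}. Recently Wang \cite{W} expressed the dihedral
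$m$-harmonics through hypergeometric functions and studied them in characteristic $p$.

We prove Theorem \ref{main} in Sections 2--4, using no result of these papers and only
classical facts about reflection groups. There are two main steps. The first is that $J^m$
produces all the quasiinvariants on which the rotations act nontrivially (Lemma \ref{lemJ}).
The second is that $\cl_w w\ne0$, because a multiple of this constant is the integral of a
nonzero nonnegative function (Lemma \ref{const}).

The second step works for any $G$. In Section 5, which is not needed for Theorem
\ref{main}, it gives a short proof of the following result as well.

\begin{theorem}[\cite{FV,EG}]\label{general}
For any $G$ and $m$ the space $H_m$ lies in $Q_m$ and carries the regular representation of
$G$. The ring $Q_m$ is free over $S^G$ of rank $|G|$ and is Gorenstein, and
$\Ker\pi_m=I_m$.
\end{theorem}

The first assertion is from \cite{FV}. The rest is due to Etingof and Ginzburg \cite{EG},
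who also showed that (2), (2$^*$) and (3) fail in general. Their proof needs the
non-vanishing of the Baker--Akhiezer function at the origin, which they take from the theory
of Dunkl, de Jeu and Opdam. The proofs in \cite{BEG,BC} use representations of Cherednik
algebras. Garsia and Wallach \cite{GW} gave another proof of the underlying non-degeneracy
statement for the classical Weyl groups.

Both main steps have antecedents. Up to a constant, $J$ inverts K.~Saito's primitive
derivation $\p/\p\sigma_2$. The inverse of this derivation was applied to multiarrangements
by Yoshinaga \cite{Y}. Abe, Enomoto, Feigin and Yoshinaga \cite{AEFY} showed that the
derivation maps $Q_m$ into $Q_{m-1}$, and related this to logarithmic vector fields. Our
Gaussian integral and the identities (\ref{ww}), (\ref{form}) appear in the work of Feigin,
Halln\"as and Veselov \cite{FHV}. There they are derived from the Baker--Akhiezer function,
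{\it assuming} that it is nonzero at the origin. We obtain them by integration by parts,
and so can use them to {\it prove} non-degeneracy. The short arguments for Lemma
\ref{anti}, the reduction modulo $z\bar z$, and the comparison of degrees in $\bar z$ are
adapted from \cite{FV}.

\section{Quasiinvariants and quantum integrals}

The two facts in this section are known \cite{CV,VSC,Ber,FV}. We prove them so that nothing
has to be assumed about the operators (\ref{berest}).

\begin{lemma}\label{pres}
The operator $\cl$ preserves $Q_m$.
\end{lemma}

\begin{proof}
Let $q\in Q_m$. If $m_\a>0$ then $\p_\a q$ vanishes on $\Pi_\a$, so $\cl q$ is a
polynomial. In orthonormal coordinates $(t,y)$ with $\Pi_\a=\{t=0\}$ we have
$$
\cl=\p_t^2-\frac{2m_\a}{t}\p_t+\Delta_y+X,
$$
where the vector field $X$ is regular at a generic point of $\Pi_\a$. The sum of the first
two terms annihilates $t^{2m_\a+1}$. Hence $\cl q-s_\a\cl q=\cl(q-s_\a q)$ is divisible by
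$t^{2m_\a}$. It is odd in $t$, so it is divisible by $t^{2m_\a+1}$.
\end{proof}

Formula (\ref{berest}) now shows that $\cl_q$ preserves $Q_m$ and lowers degrees by
$\deg q$. It also gives $g\cl_q g^{-1}=\cl_{gq}$ for $g\in G$. If $E$ is the Euler
operator, then $[\cl,x^2]=4E+{\rm const}$ and $[\cl,E]=2\cl$, so $\cl_{x^2}=\cl$.

\begin{proposition}\label{hom}
If $q\in Q_m$ is homogeneous of degree $d$, then $\cl_q=q(\p)+\mbox{terms of lower order}$,
and $\ad_\cl^{\,d+1}(q)=0$. For all $p,q\in Q_m$ we have $\cl_{pq}=\cl_p\cl_q$.
\end{proposition}

\begin{proof}
The operation $\ad_\cl$ raises the order by at most one and acts on top symbols $a(x,k)$ as
$2\sum k_i\,\p/\p x_i$. This gives the first claim.

The operator $D=\ad_\cl^{\,d+1}(q)$ has order at most $d+1$ and lowers degrees by $d+2$. If
$D\neq0$, its principal symbol $a$ therefore has negative degree in $x$. For every $l$ the
operator $f\mapsto D^l(wf)$ maps $S$ into $Q_m\subset S$, so its coefficients are
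polynomials. But its principal symbol $a^lw$ has negative degree in $x$ for large $l$. Thus
$D=0$. (This use of powers is familiar from the theory of differential operators on
singular varieties, cf.\ \cite{SS,BEG}.)

If $p$ is homogeneous of degree $e$, only one term now survives in the Leibniz rule:
$\ad_\cl^{\,d+e}(pq)=\binom{d+e}{d}\ad_\cl^{\,e}(p)\ad_\cl^{\,d}(q)$. This is the last
claim.
\end{proof}

\section{\pmb{$m$}-harmonic polynomials and a Gaussian integral}

\begin{lemma}\label{dim}
$\dim H_m\le|G|$.
\end{lemma}

\begin{proof}
Fix a point of the chamber and filter $H_m$ by the order of vanishing there. Since
$\cl_{\sigma_i}=\sigma_i(\p)+\ldots$, the lowest homogeneous Taylor term of a nonzero
solution is annihilated by all $\sigma_i(\p)$. So the associated graded space embeds in the
space of ordinary harmonic polynomials of $G$, whose dimension is $|G|$ \cite{St}.
\end{proof}

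\begin{lemma}\label{anti}
The antiinvariants in $Q_m$ form the module $S^Gw$. The polynomial $w$ is $m$-harmonic,
$\pi_m(Q_m)\subset H_m$, and $\pi_m(I_m)=0$.
\end{lemma}

\begin{proof}
An antiinvariant $q\in Q_m$ equals $\frac12(q-s_\a q)$ for each $\a$, so it is divisible by
$w$, with invariant quotient. Each $\cl_{\sigma_i}w$ is such an antiinvariant and has
degree less than $\cn$, so it is zero. The other claims follow from
$\cl_{\sigma_i}\cl_qw=\cl_{\sigma_iq}w=\cl_q\cl_{\sigma_i}w=0$.
\end{proof}

Fix $\xi\in V$ outside the mirrors, and for $f\in S$ put
$$
\mu(f)=\int_{V+i\xi}f\rho\,dx,\qquad
\rho=e^{-x^2/2}\prod_{\a\in A}(\a,x)^{-2m_\a}.
$$
The integral converges, because $|(\a,x)|\ge|(\a,\xi)|>0$ on $V+i\xi$. We need two
properties of $\mu$.

First, $w^2\rho$ has no poles, so for multiples of $w^2$ Cauchy's theorem lets us move the
contour back to $V$. With the bar denoting complex conjugation on $V$, this gives
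\begin{equation}\label{pos}
\mu(w^2f\bar f)=\int_V|f|^2\prod_{\a\in A}(\a,x)^{2m_\a+2}e^{-x^2/2}dx>0
\qquad(0\ne f\in S).
\end{equation}

Second, $\rho\,(\cl f-Ef)={\rm div}(\rho\nabla f)$ has integral zero. Hence
$\mu(\cl f)=d\,\mu(f)$ for $f\in Q_m$ homogeneous of degree $d$. Iterating, we get
$\mu(f)=0$ for odd $d$, and $\mu(f)=\mu(1)\,\cl^lf/(2^l\,l!)$ for $d=2l$. In one formula,
\begin{equation}\label{heat}
\mu(f)=\mu(1)\,(e^{\cl/2}f)(0)\qquad(f\in Q_m).
\end{equation}

\begin{lemma}\label{const}
The constant $\cl_ww$ is not zero.
\end{lemma}

\begin{proof}
Since $\cl w=0$, formula (\ref{berest}) gives $\cl_ww=\cl^{\cn}(w^2)/(2^{\cn}\cn!)$. By
(\ref{heat}) and (\ref{pos}),
\begin{equation}\label{ww}
\mu(1)\,\cl_ww=\mu(w^2)>0 ,
\end{equation}
which proves the lemma.
\end{proof}

\section{Proof for the dihedral groups}

Let $G=I_2(N)$ with $m$ constant, and put $\delta=z^N-\bar z^N$. This polynomial is
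proportional to $\prod(\a,x)$, so $q_N$ is proportional to $w$ and $\cn=(2m+1)N$.

Let $S'$ be the span of the monomials $z^a\bar z^b$ with $a\not\equiv b\pmod N$, that is,
the sum of the nontrivial eigenspaces of the rotation subgroup. Put $Q_m'=Q_m\cap S'$. A
quasiinvariant fixed by the rotations is the sum of an invariant and an antiinvariant one,
so by Lemma \ref{anti}
\begin{equation}\label{dec}
Q_m=Q_m'\oplus S^G\oplus S^Gq_N .
\end{equation}
The operator $\theta=z\p_z-\bar z\p_{\bar z}$ is $-i$ times the derivative in the polar
angle. It multiplies $z^a\bar z^b$ by $a-b$, so it is invertible on $S'$, and (\ref{J})
says that $Jh=\theta^{-1}(\delta h)$. Thus $J$ raises degrees by $N$, and commutes with $G$
and with multiplication by $\sigma_1$.

\begin{lemma}\label{lemJ}
$Q_m'=J^m(S')$.
\end{lemma}

\begin{proof}
For $m=0$ this is trivial, so let $m\ge1$. Take $h\in S'$ and $f=Jh$, so that
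$\theta f=\delta h$. A reflection $s$ anticommutes with $\theta$ and with $\delta$, whence
$$
\theta(f-sf)=\delta\,(h-sh).
$$
Compare the orders of vanishing along the mirror of $s$. The polynomial $f-sf$ vanishes
there and $\theta$ is a transversal derivative, so $\theta$ lowers its order by exactly
one. Multiplication by $\delta$ raises the order by one. So the order of $f-sf$ is that of
$h-sh$ plus two, both being possibly infinite. Therefore $Jh\in Q_m$ if and only if
$h\in Q_{m-1}$.

Every $f\in Q_m'$ has the form $Jh$ with $h\in S'$, since $\theta f$ vanishes on the
mirrors and so is divisible by $\delta$. Thus $Q_m'=J(Q_{m-1}')$, and the lemma follows by
induction.
\end{proof}

Let ${\cal B}$ be the set of the $2N$ polynomials in Theorem \ref{main}. By Lemma
\ref{lemJ} they lie in $Q_m$. Write $\equiv$ for congruence modulo $z\bar z$. For
$N\nmid d$, formula (\ref{J}) gives $Jz^d\equiv z^{d+N}/(d+N)$ and
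$J\bar z^d\equiv\bar z^{d+N}/(d+N)$. Hence
\begin{equation}\label{red}
q_j\equiv z^{mN+j},\qquad \bar q_j\equiv\bar z^{mN+j},\qquad
q_N\equiv z^{\cn}-\bar z^{\cn}.
\end{equation}

\begin{proposition}\label{free}
${\cal B}$ is a free basis of $Q_m$ over $S^G$.
\end{proposition}

\begin{proof}
If $\sigma_1f\in Q_m$ with $f\in S$, then $f\in Q_m$, because $\sigma_1$ is invariant and
prime to every $(\a,x)$. So $Q_m/\sigma_1Q_m$ is the image of $Q_m$ modulo $z\bar z$.

By Lemma \ref{lemJ}, the image of $Q_m'$ has the basis $z^d,\bar z^d$ with $d>mN$,
$N\nmid d$. These are exactly the images of $\sigma_2^kq_j$ and $\sigma_2^k\bar q_j$ for
$k\ge0$, $1\le j\le N-1$. The images of the other two summands in (\ref{dec}) have the
bases $\sigma_2^k$ and $\sigma_2^kq_N$, which reduce to $1$, to $z^{kN}+\bar z^{kN}$ for
$k\ge1$, and to $z^{\cn+kN}-\bar z^{\cn+kN}$. All these elements together are linearly
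independent. Thus the $\sigma_2^kq$, $q\in{\cal B}$, form a basis of $Q_m/\sigma_1Q_m$.

It follows by induction on the degree that the $\sigma_1^l\sigma_2^kq$ span $Q_m$. A
nontrivial relation among them, divided by the largest possible power of $\sigma_1$, would
give a nontrivial relation in $Q_m/\sigma_1Q_m$.
\end{proof}

\begin{proposition}\label{harm}
${\cal B}$ is a basis of $H_m$.
\end{proposition}

\begin{proof}
By Lemma \ref{dim} it suffices to show that ${\cal B}\subset H_m$. For $q_0$ this is clear
by degree, and for $q_N$ it is Lemma \ref{anti}. The reflection $z\leftrightarrow\bar z$
takes $q_j$ to $\bar q_j$, so only $q_j$ with $1\le j\le N-1$ remains.

The quasiinvariant $\cl_{\sigma_i}q_j$ transforms under rotations as $z^j$ does. By Lemma
\ref{lemJ} it equals $J^mf$, where $f$ is a combination of monomials $z^a\bar z^b$ such
that $N$ divides $a-b-j$ and $a+b=j-d_i$. For $d_2=N$ there are no such monomials. For
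$d_1=2$ we have $|a-b|<j$, which forces $a-b=j-N$, and so
$$
\cl q_j=c\,\sigma_1^a\,\bar q_{N-j}
$$
for a constant $c$. If $c\ne0$, the right side has degree greater than $mN$ in $\bar z$, by
(\ref{red}). But $q_j$ has degree at most $mN$ in $\bar z$ by (\ref{J}), and neither
differentiation nor division by a linear form increases this degree. So $c=0$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}.}
Propositions \ref{free} and \ref{harm} give the basis of $H_m$, statement (3), the
Poincar\'e series, and the decomposition $Q_m=H_m\oplus I_m$.

We have $\langle p,q\rangle=\lambda(pq)$, where $\lambda(f)=(\cl_fw)(0)$. The functional
$\lambda$ vanishes on $I_m$ and in all degrees other than $\cn$. By Lemma \ref{const},
$\kappa=\frac12\lambda(q_N)$ is not zero. If $f\in Q_m$ is homogeneous of degree $\cn$ and
$f\equiv uz^{\cn}+v\bar z^{\cn}$, then
$$
f-\frac{u+v}2\,\sigma_2^{2m+1}-\frac{u-v}2\,q_N\in\sigma_1Q_m ,
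$$
so $\lambda(f)=\kappa(u-v)$. By (\ref{red}), the nonzero pairings between elements of
${\cal B}$ are therefore exactly
$$
\langle q_0,q_N\rangle=\langle q_N,q_0\rangle=2\kappa,\qquad
\langle q_j,q_{N-j}\rangle=\kappa,\qquad
\langle\bar q_j,\bar q_{N-j}\rangle=-\kappa ,
$$
where $1\le j\le N-1$. The Gram matrix has one nonzero entry in each row and column, which
proves (2$^*$). An element of $\Ker\pi_m$ is orthogonal to all of $Q_m$, so $\pi_m$ is
injective on $H_m$. Together with Lemma \ref{anti} and $Q_m=H_m\oplus I_m$, this gives (2)
and (1).
\hfill$\Box$
\medskip

\noindent
{\bf Remark.} Up to constant factors the $q_j$ are the determinants of \cite{FV}. Indeed,
by (\ref{J}) we have $q_j=\sum_{k=0}^ma_kz^{(m-k)N+j}\bar z^{kN}$. The odd angular
derivatives of orders less than $2m$ vanish on the real axis, so
$$
\sum_{k=0}^m a_k\big((m-2k)N+j\big)^{2s-1}=0,\qquad s=1,\ldots,m .
$$
This is the system which defines those determinants. Its rank is $m$, since the numbers
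$(m-2k)N+j$ are nonzero and have distinct squares.

\section{General Coxeter groups}

Now let $G$ and $m$ be arbitrary. Consider on $Q_m$ the bilinear form
$(p,q)_m=(\cl_pq)(0)$. It is $G$-invariant, and different degrees are orthogonal for it.

\begin{proposition}\label{nondeg}
The form $(\,,)_m$ is non-degenerate.
\end{proposition}

\begin{proof}
The map $q\mapsto\tilde q=e^{-\cl/2}q$ is a bijection of $Q_m$ which changes $q$ only by
terms of lower degree. Let $p,q$ be homogeneous with $\deg p\le\deg q$. By (\ref{heat}) and
Proposition \ref{hom},
$$
\mu(p\tilde q)=\mu(1)\big(e^{\cl/2}\,p\,e^{-\cl/2}q\big)(0)
=\mu(1)\sum_{k=0}^{\deg p}\frac{\big(\ad_\cl^{\,k}(p)\,q\big)(0)}{2^k\,k!}.
$$
The $k$-th polynomial on the right is homogeneous of degree $\deg p+\deg q-2k$, so it
vanishes at the origin unless $k=\deg p=\deg q$. Thus $\mu(p\tilde q)=\mu(1)(p,q)_m$, and
this is zero if $\deg p<\deg q$. Consequently
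\begin{equation}\label{form}
\mu(\tilde p\,\tilde q)=\mu(1)\,(p,q)_m .
\end{equation}
For $\deg p>\deg q$ both sides vanish, the left one by symmetry. So (\ref{form}) holds for
all $p,q\in Q_m$. Given $q\ne0$, choose $p\in Q_m$ with
$\tilde p=w^2\,\overline{\tilde q}$. Then the left side is positive by (\ref{pos}), so
$(p,q)_m\neq0$. As the form pairs each finite-dimensional graded component with itself, it
is non-degenerate.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{general}.}
We deduce freeness from Proposition \ref{nondeg} by counting dimensions, following the
idea of \cite{EG}. Let $T$ be a graded $G$-stable complement to $I_m$ in $Q_m$. Since
$(\sigma_ip,q)_m=(p,\cl_{\sigma_i}q)_m$, the orthogonal complement of $I_m$ is
$H_m\cap Q_m$. By Lemma \ref{dim},
$$
\dim T=\dim(H_m\cap Q_m)\le\dim H_m\le|G| .
$$
On the other hand, $T$ generates $Q_m$ over $S^G$ by induction on the degree, and $Q_m$ has
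rank $|G|$ because $wS\subset Q_m\subset S$. So all these dimensions equal $|G|$. Hence
$H_m\subset Q_m$, and a homogeneous basis $e_1,\ldots,e_{|G|}$ of $T$ is a free basis of
$Q_m$. If $K$ is the fraction field of $S^G$, then $T\otimes K$ is the field of rational
functions on $V$. By the normal basis theorem $T$ is the regular representation, and so is
$H_m\cong T^*$.

Next we show that
\begin{equation}\label{sum}
2\sum_i\deg e_i\le|G|\,\cn .
\end{equation}
(Equality is known from \cite{FelV,EG}, but the inequality suffices.) Put $M=\sum m_\a$.
The restrictions of the odd normal derivatives to the mirrors embed $S/Q_m$, lowering
degrees, in a sum of $M$ polynomial rings in $n-1$ variables. So for $0<t<1$
$$
p(S,t)-p(Q_m,t)\le M(1-t)^{1-n}.
$$
Put $P_m(t)=\sum t^{\deg e_i}$ and $P_0(t)=\prod(1+t+\ldots+t^{d_i-1})$. Multiplying by
$(1-t)^{-1}\prod(1-t^{d_i})$ we obtain
$$
\frac{P_0(t)-P_m(t)}{1-t}\le M P_0(t).
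$$
Recall that $\prod d_i=|G|$ and $\sum(d_i-1)=|A|$. Thus $P_0(1)=P_m(1)=|G|$ and
$P_0'(1)=|G||A|/2$. Letting $t\to1$ gives $P_m'(1)\le|G|(M+|A|/2)$, which is (\ref{sum}).

By Lemma \ref{anti} the formula
$$
B(p,q)=\frac1{|G|\,w}\sum_{g\in G}\det(g)\,g(pq)
$$
defines an $S^G$-bilinear form on $Q_m$ with values in $S^G$. For $p\ne0$ the polynomial
$B(p,w\bar p)$ is the $G$-average of $|p|^2$, so it is not zero. Hence
$\det B(e_i,e_j)$ is a nonzero homogeneous polynomial. Its degree is
$2\sum\deg e_i-|G|\cn\le0$, so it is a nonzero constant. Since $(\,,)_m$ is $G$-invariant,
$w$ is antiinvariant and $\pi_m(I_m)=0$, we have
$$
\langle p,q\rangle=(pq,w)_m=\big(B(p,q)\,w,\,w\big)_m=B(p,q)(0)\cdot\cl_ww .
$$
By Lemma \ref{const} the form $\langle\,,\rangle$ is therefore non-degenerate on
$T\cong Q_m/I_m$, and so $\Ker\pi_m=I_m$. This form depends only on the product $pq$, so
the finite-dimensional algebra $Q_m/I_m$ is Gorenstein. The same is then true of $Q_m$,
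because by freeness $\sigma_1,\ldots,\sigma_n$ is a regular sequence in it.
\hfill$\Box$

\section{Concluding remarks}

The proofs show that $\cl_ww$ and $\mu(1)$ are nonzero without evaluating them. The value
of $\cl_ww$ for the dihedral groups was found in \cite{FV}, and both constants are related
to the Macdonald--Mehta integral in \cite{FHV}.

Rank two enters only in Section 4, where the primitive derivation is $\delta^{-1}\theta$ up
to a constant, with $\theta$ diagonal on monomials. In higher rank it would be interesting
to know on which isotypic components it maps $Q_m$ bijectively onto $Q_{m-1}$, since on
those components its inverse would construct quasiinvariants in the same way.

\end{document}
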